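\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\title[Triples in non-special partial orders]{The partition problem for triples in non-special partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct in ZFC a non-special tree $T$ for which $T \nrightarrow (\omega^\omega+2,4)^3$.
This gives a negative answer to the question of Erd\H{o}s and others whether every non-special partial order $P$ satisfies $P \rightarrow (\alpha,n)^3$ for all countable $\alpha$ and all finite $n$.
In the opposite direction, we show that $P \rightarrow (\omega^2+1,n)^3$ holds for every non-special $P$ and every finite $n$.
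The second theorem improves the known bound $\omega+\omega+1$ even for $\omega_1$ and for the real line.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
Let $P$ be a partial order and let $[P]^k$ be the set of its $k$-element chains.
For ordinals $\alpha$ and $\beta$, the relation
\begin{align*}
 P \rightarrow (\alpha,\beta)^k
\end{align*}
asserts that every $c:[P]^k \rightarrow 2$ is either constantly $0$ on $[A]^k$ for some chain $A$ of order type $\alpha$, or constantly $1$ on $[B]^k$ for some chain $B$ of order type $\beta$.
Likewise, $P \rightarrow (\alpha)^k_\mu$ asserts that every coloring of $[P]^k$ with $\mu$ colors has a homogeneous chain of type $\alpha$.
The order $P$ is called \emph{non-special} if $P \rightarrow (\omega)^1_\omega$.
The basic examples are $\omega_1$, the uncountable sets of reals, and the trees that are not countable unions of antichains.

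For colorings of pairs, this one hypothesis yields homogeneous chains of every countable type.
Baumgartner and Hajnal~\cite{BH} proved this for linear orders, Galvin~\cite{Ga} gave another proof, and Todorcevic removed the assumption of linearity.
\begin{Theorem}[Todorcevic~\cite{To85}] \label{thm:pairs}
 If $P$ is non-special, then $P \rightarrow (\alpha)^2_l$ for all $\alpha<\omega_1$ and $l<\omega$.
\end{Theorem}
For triples one has $\omega_1 \nrightarrow (\omega+2,\omega)^3$ (see \cite{Jo00}), so the natural analogue of Theorem \ref{thm:pairs} asks for a finite chain in the second color.
The first theorem of this kind is due to Erd\H{o}s and Rado~\cite{ER}, who showed that $\RR \rightarrow (\omega+m,4)^3$ for all $m<\omega$.
The general problem, which Jones~\cite{Jo08} attributes to Erd\H{o}s and others, is whether
\begin{align} \label{eq:problem}
 P \rightarrow (\alpha,n)^3 \quad \text{for every non-special } P, \text{ every } \alpha<\omega_1 \text{ and every } n<\omega.
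\end{align}
The case $P=\omega_1$, $n=4$ is among the problems of Erd\H{o}s collected in \cite{CG}.
Milner and Prikry proved $\omega_1 \rightarrow (\omega+m,4)^3$ in \cite{MP86} and $\omega_1 \rightarrow (\omega+\omega+1,4)^3$ in \cite{MP91}.
The strongest earlier results that we know of are the following.
\begin{Theorem}[Jones~\cite{Jo07, Jo08, Jo18}] \label{thm:jones}
 Let $m,n<\omega$.
 Every non-special $P$ satisfies $P \rightarrow (\omega+m,n)^3$ and $P \rightarrow (\omega+\omega+1,4)^3$.
 Moreover, $\omega_1 \rightarrow (\omega+\omega+1,n)^3$.
\end{Theorem}
We show that (\ref{eq:problem}) is false.
Theorem \ref{thm:main} says that the tree $\TT$ of all 1--1 sequences of natural numbers, which is non-special, satisfies $\TT \nrightarrow (\omega^\omega+2,4)^3$.
We also show that (\ref{eq:problem}) holds well beyond the range of Theorem \ref{thm:jones}.
Theorem \ref{thm:positive} says that $P \rightarrow (\omega^2+1,n)^3$ for every non-special $P$ and every $n<\omega$.
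Both theorems are proved in ZFC.

The idea behind the counterexample comes from Raghavan and Todorcevic~\cite{RT}, who extended a coloring of Baumgartner~\cite{Ba} from countable spaces to spaces of size $\aleph_n$.
They spend part of a tuple on enumerating a set of older points, by means of Kuratowski's set mappings.
They then replace the newest point of the tuple by an older point close to it, and count how many times this can be repeated.
In a sufficiently rich set each tuple arises in this way from another one, so every count occurs.

We apply this to a chain $x<y<z$ in a tree.
The node $z$ enumerates its predecessors, and the order topology of the chain takes the place of the topology of the rationals.
Since every count occurs, we can give a triple color $1$ only when its count equals a number computed from $y$ and $z$.
In a tree, the enumerations provided by comparable nodes can be made to agree exactly.
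Two possible top nodes then measure the same count, and they can be forced to demand different ones.
This is what excludes homogeneous chains of size $4$.

The positive theorem is proved by a different method.
It uses iterated ultrafilter limits, a device going back to Specker~\cite{Sp}, along nodes that reflect the properties of a higher node.
Reflection of this kind appears in Schipperus's proof of the topological Baumgartner--Hajnal theorem~\cite{Sc}, and one of our configurations is in the spirit of Erd\H{o}s and Milner~\cite{EM}.

Our counterexample is not linearly ordered, and we do not decide (\ref{eq:problem}) for $\omega_1$ or for $\RR$ when $\alpha>\omega^2+1$.
It does show that a positive solution for either of these orders must use more than non-specialness.
For arbitrary non-special orders, what remains is to locate the first failure.
\begin{Question} \label{Q:threshold}
 Does every non-special partial order $P$ satisfy $P \rightarrow (\omega^\omega+1,n)^3$ for all $n<\omega$?
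\end{Question}

\section{Notation} \label{sec:notation}
Arithmetic operations on ordinals are ordinal operations, and $f''X$ is the image of $X$ under $f$.
A map $\pi:P \rightarrow Q$ is \emph{strictly increasing} if $p<p'$ implies $\pi(p)<\pi(p')$.
Colorings can be pulled back along such a map, so every positive partition relation for $P$ then holds for $Q$.

A tree $T$ is special if and only if there is a function $g:T \rightarrow \omega$ that is 1--1 on every chain.
Indeed, if a coloring of $T$ with countably many colors has no homogeneous chain of type $\omega$, then one may let $g(y)$ code the color of $y$ together with the finite number of predecessors of $y$ of that color.
The converse is clear.

For an ultrafilter $U$, the expression $(U\,x)\,\varphi(x)$ means that $\{x:\varphi(x)\} \in U$.
These quantifiers commute with negation and with finite conjunctions, and a quantifier whose variable is not used afterwards may be deleted.
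If $U_x$ is an ultrafilter on a fixed set for $U$-almost all $x$, then $\int U_x\,dU(x)$ is the ultrafilter $\{X:(U\,x)\ X \in U_x\}$.

\section{The main result} \label{sec:main}
Let $\TT$ be the set of all 1--1 functions from a countable ordinal into $\omega$, ordered by inclusion.
We begin with a classical fact.
\begin{Lemma}[Kurepa~\cite{Ku}] \label{lem:kurepa}
 The tree $\TT$ is non-special.
\end{Lemma}
\begin{proof}
 Suppose that $g:\TT \rightarrow \omega$ is 1--1 on chains.
 Define an increasing sequence of nodes $z_\xi:\xi \rightarrow \omega$, for $\xi<\omega_1$, by taking unions at limit stages and putting $z_{\xi+1}(\xi)=g(z_\xi)$.
 The function $z_{\xi+1}$ is 1--1 because $\{z_\eta:\eta \leq \xi\}$ is a chain.
 The union of the sequence is an injection of $\omega_1$ into $\omega$, which is absurd.
\end{proof}
Fix $z \in \TT$ with domain $\gamma$, and call $z(\xi)$ the \emph{label} of $\xi$.
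For $\xi<\eta \leq \gamma$, put
\begin{align*}
 \Delta_z(\xi,\eta)=\min z''[\xi,\eta).
\end{align*}
Only finitely many ordinals have label at most $m$.
Hence, if $\eta \leq \gamma$ is a limit ordinal and $m<\omega$, then $\Delta_z(\xi,\eta)>m$ for all sufficiently large $\xi<\eta$.

We define a partial function $h_z$ from $[\gamma]^2$ to $[\gamma]^2$.
Given $s \in [\gamma]^2$, write $s=\{u,v\}$ with $z(u)>z(v)$.
Let $u^*$ be the least ordinal $\zeta$ such that $u<\zeta<\gamma$ and $z(\zeta) \leq z(v)$, if there is one.
If $u^*$ exists and is different from $v$, put
\begin{align*}
 h_z(s)=\{u^*,v\}.
\end{align*}
Otherwise leave $h_z(s)$ undefined.
The larger label of $h_z(s)$ is $z(v)$, which is less than the larger label of $s$.
So $h_z$ can be applied to $s$ only finitely many times, and we let $o_z(s)$ be this number.
Thus $o_z(s)=0$ if $h_z(s)$ is undefined, and $o_z(s)=o_z(h_z(s))+1$ otherwise.

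The next lemma is the induction of \cite{Ba} and \cite{RT}, carried out in a set of ordinals.
\begin{Lemma} \label{lem:all}
 Suppose that $A \subseteq \gamma$ has order type $\omega^\omega$.
 For every $k \geq 1$ there is $s \in [A]^2$ with $o_z(s)=k$.
\end{Lemma}
\begin{proof}
 Let $A_0=A$, and let $A_{j+1}$ be the set of limit points of $A_j$ below $\gamma$.
 For $j \geq 1$, the set $A_j$ contains the supremum of the first $\omega^j$ elements of $A$, so it is non-empty.
 Since $A_{j+1}$ is closed in $\gamma$, we have $A_{j+2} \subseteq A_{j+1}$.
 We use the following observation.
 \begin{itemize}
  \item[$(\ast)$]
  If $z(u)>z(v)$ and $v \in A_{j+1}$, then there is $w \in A_j$ such that $z(w)>z(u)$ and $h_z(\{w,u\})=\{u,v\}$.
 \end{itemize}
 To see this, choose $w \in A_j \cap v$ with $\Delta_z(w,v)>z(u)$.
 Then $z(w)>z(u)$, and $v$ is the least ordinal above $w$ whose label is at most $z(u)$.

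 We show by induction on $k \geq 0$ that for every $j$ there are $u \in A_j$ and $v \in A_{j+1}$ with $z(u)>z(v)$ and $o_z(\{u,v\})=k$.
 For $k=0$, take any $v \in A_{j+1}$ and choose $u \in A_j \cap v$ with $\Delta_z(u,v)>z(v)$.
 Then $u^*=v$, so $h_z(\{u,v\})$ is undefined.
 For the step from $k$ to $k+1$, take $u \in A_{j+1}$ and $v \in A_{j+2}$ as given by the induction hypothesis.
 As $v \in A_{j+1}$, observation $(\ast)$ provides $w \in A_j$ with $z(w)>z(u)$ and $o_z(\{w,u\})=k+1$, as required.

 Now let $k \geq 1$.
 Take $u \in A$ and $v \in A_1$ with $z(u)>z(v)$ and $o_z(\{u,v\})=k-1$.
 One more application of $(\ast)$ gives $w \in A$ with $o_z(\{w,u\})=k$.
\end{proof}
The count $o_z$ may change when $z$ is extended, because $h_z$ searches upwards.
A small label above the pair prevents this.
\begin{Lemma} \label{lem:local}
 Suppose that $\alpha<\beta<\gamma$ and $\Delta_z(\beta,\gamma)<\Delta_z(\alpha,\beta)$.
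 Then $o_{z'}(\{\alpha,\beta\})=o_z(\{\alpha,\beta\})$ for every $z' \in \TT$ extending $z$.
\end{Lemma}
\begin{proof}
 Let $\mu$ be the ordinal with the least label in $[\alpha,\gamma)$.
 By hypothesis, $\beta \leq \mu$.
 Consider any pair $s=\{u,v\} \subseteq [\alpha,\mu]$ with $z(u)>z(v)$.
 Then $z(\mu) \leq z(v)<z(u)$, so $u<\mu$.
 It follows that $u^*$ exists, that $u^* \leq \mu$, and that $u^*$ is the same whether it is computed from $z$ or from $z'$.
 Therefore $h_z(s)$ and $h_{z'}(s)$ are either both undefined, or equal and again contained in $[\alpha,\mu]$.
 Starting from $s=\{\alpha,\beta\}$, the two iterations thus coincide.
\end{proof}
\begin{Theorem} \label{thm:main}
 The non-special tree $\TT$ satisfies $\TT \nrightarrow (\omega^\omega+2,4)^3$.
\end{Theorem}
\begin{proof}
 Let $x \subset y \subset z$ be nodes of $\TT$ with domains $\alpha<\beta<\gamma$.
 Put $c(\{x,y,z\})=1$ if both of the following hold, and $c(\{x,y,z\})=0$ otherwise:
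 \begin{enumerate}
  \item[(a)]
  $\Delta_z(\beta,\gamma)<\Delta_z(\alpha,\beta)$;
  \item[(b)]
  $o_z(\{\alpha,\beta\})=\Delta_z(\beta,\gamma)+1$.
 \end{enumerate}

 Suppose that $x \subset y \subset z \subset z'$ is homogeneous in color $1$, and let $\alpha<\beta<\gamma<\delta$ be the domains.
 All values of $\Delta$ can be computed from $z'$, so we omit the subscript.
 Condition (a) for $\{y,z,z'\}$ says that $\Delta(\gamma,\delta)<\Delta(\beta,\gamma)$, and hence $\Delta(\beta,\delta)<\Delta(\beta,\gamma)$.
 Condition (b) for $\{x,y,z'\}$ and for $\{x,y,z\}$ now gives
 \begin{align*}
  o_{z'}(\{\alpha,\beta\})=\Delta(\beta,\delta)+1<\Delta(\beta,\gamma)+1=o_z(\{\alpha,\beta\}).
 \end{align*}
 In view of condition (a) for $\{x,y,z\}$, this contradicts Lemma \ref{lem:local}.

 Next, let $C \subseteq \TT$ be a chain of order type $\omega^\omega+2$.
 Let $z$ be its largest element and $\gamma$ the domain of $z$.
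 Let $A$ be the set of domains of the first $\omega^\omega$ elements of $C$, and let $\lambda=\sup A$.
 The second largest element of $C$ has domain at least $\lambda$, so $\lambda<\gamma$.
 Put $k=\Delta_z(\lambda,\gamma)$.
 After removing a proper initial segment of $A$, which does not change its order type, we may assume that $\Delta_z(\min A,\lambda)>k$.
 By Lemma \ref{lem:all} there are $\alpha<\beta$ in $A$ with $o_z(\{\alpha,\beta\})=k+1$.
 Since $\Delta_z(\beta,\gamma)=k<\Delta_z(\alpha,\beta)$, the triple $\{z \restriction \alpha, z \restriction \beta, z\} \subseteq C$ has color $1$.
 So $C$ is not homogeneous in color $0$.
\end{proof}
The same coloring works for a whole class of trees.
\begin{Cor} \label{cor:Rembeddable}
 If a tree $S$ admits a strictly increasing map into $\RR$, then $S \nrightarrow (\omega^\omega+2,4)^3$.
\end{Cor}
\begin{proof}
 Let $f:S \rightarrow \RR$ be strictly increasing, and fix an enumeration of the rationals.
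 For a node $z$ of height $\gamma$ and $\xi \leq \gamma$, let $z_\xi \leq z$ be the node of height $\xi$.
 For $\xi<\gamma$, let $\pi(z)(\xi)$ be the least index of a rational strictly between $f(z_\xi)$ and $f(z_{\xi+1})$.
 These intervals are disjoint, so $\pi(z) \in \TT$.
 The map $\pi:S \rightarrow \TT$ is strictly increasing, and Theorem \ref{thm:main} applies.
\end{proof}

\section{The positive relation} \label{sec:positive}
This section is devoted to the proof of $P \rightarrow (\omega^2+1,n)^3$.
The problem reduces to trees by a known lemma, whose short proof we include.
\begin{Lemma}[Todorcevic~\cite{To85}] \label{lem:tree}
 If $P$ is non-special, then there are a non-special tree $T$, in which every node has countably many predecessors, and a strictly increasing map from $T$ into $P$.
\end{Lemma}
\begin{proof}
 Let $S$ be the tree of all well-ordered subsets of $P$ having a largest element, ordered by end-extension.
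 The map $s \mapsto \max s$ is strictly increasing.
 If $S$ has an uncountable chain, let $T$ be a chain of type $\omega_1$.
 Otherwise let $T=S$; we must check that $S$ is non-special.

 Suppose that $g:S \rightarrow \omega$ is 1--1 on chains.
 Fix a well-ordering $\prec$ of $S$ such that $g(s)<g(s')$ implies $s \prec s'$.
 For $p \in P$, let $s^p_0=\emptyset$.
 As long as $p \notin s^p_i$, let $s^p_{i+1}$ be the $\prec$-least $s \in S$ that properly end-extends $s^p_i$ and has $\max s \leq p$.
 If this never stops, then $s=\bigcup_i s^p_i \cup \{p\}$ is a candidate at every step, so $g(s^p_i) \leq g(s)$ for all $i \geq 1$.
 This is impossible, and so the process stops at some $m(p)<\omega$, with $\max s^p_{m(p)}=p$.

 As $P$ is non-special, there are $p_0<p_1<\dotsb$ with the same value $m(p_k)=m$.
 By induction on $i \leq m$, the sequence $\langle s^{p_k}_i:k<\omega \rangle$ is eventually constant.
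 Indeed, once $s^{p_k}_i$ has stabilized, the set of candidates for $s^{p_k}_{i+1}$ grows with $k$, so its $\prec$-least element can change only finitely often.
 For $i=m$ this contradicts the choice of the $p_k$.
\end{proof}
Fix such a tree $T$, an integer $n \geq 3$, and a coloring $\chi:[T]^3 \rightarrow 2$ with no $n$-element chain homogeneous in color $1$.
Write $H(a,b,c)$ for the statement that $a<b<c$ and $\chi(\{a,b,c\})=1$.
We will attach to each $y \in T$ a \emph{rank} $r(y) \leq \omega$ and ultrafilters $U_{y,j}$ on $T$, for $j<r(y)$.
The ultrafilter $U_{y,j}$ will concentrate on predecessors of $y$ of rank at least $j$.

For finite $q \leq p \leq r(y)$, these ultrafilters are composed as follows.
Let $U^{q,q}_y$ be the principal ultrafilter at $y$, and put
\begin{align*}
 U^{p,q}_y=\int U^{p-1,q}_x\,dU_{y,p-1}(x) \quad (p>q), \qquad V^p_y=U^{p,0}_y.
\end{align*}
Thus $U^{p,q}_y$ descends from $y$ in $p-q$ steps, and $U^{q+1,q}_y=U_{y,q}$.

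A \emph{formula} is a finite string of quantifiers $(U_{y,j}\,x)$ followed by an expression of the form $H(a,b,c)$ or $a<b$.
Here $j$ is a fixed natural number and the other letters are variables.
The quantifier $(U_{y,j}\,x)$ binds $x$; we say that it is \emph{based at} $y$ and has \emph{index} $j$.
A formula beginning with it is declared false when $r(y) \leq j$.
There are countably many formulas.
For $p>q$, the quantifier $(U^{p,q}_y\,x)$ abbreviates a string of $p-q$ quantifiers.
Only the first of them is based at $y$, and its index is $p-1$.

A \emph{$j$-test at $y$} is a formula $\varphi(x)$ in which every quantifier based at $x$ has index less than $j$, together with an assignment of predecessors of $y$ to its other free variables.
We call these predecessors the \emph{parameters} of the test.
A bound variable ranges over predecessors of the node at which its quantifier is based.
So the truth values of $\varphi(y)$ and of $\varphi(x)$, for $x<y$, depend only on the ultrafilters $U_{y,i}$ with $i<j$ and on the ranks and ultrafilters at predecessors of $y$.

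We now carry out the construction, by recursion on $y$ and then on $j$.
Along with $U_{y,j}$ we define a finite set $F_{y,j}$ of ultrafilters.
Suppose that everything has been defined at the predecessors of $y$, and that $U_{y,i}$ and $F_{y,i}$ have been defined for $i<j$.
Let $K_{y,j}$ be the compact space of all ultrafilters on $T$ that contain
\begin{align*}
 X_\varphi=\{x<y: r(x) \geq j \text{ and } (\varphi(x) \leftrightarrow \varphi(y))\}
\end{align*}
for every $j$-test $\varphi$ at $y$.
If $K_{y,j}=\emptyset$, put $r(y)=j$ and stop.
If this never happens, put $r(y)=\omega$.

When $K_{y,j} \neq \emptyset$, we choose $U_{y,j}$ from it with some care.
For ultrafilters $V$ and $V'$ on $T$, let
\begin{align*}
 N_y(V)=\{b:(V\,a)\,H(a,b,y)\}, \qquad R(V,V')=\{c:(V'\,b)(V\,a)\,H(a,b,c)\}.
\end{align*}
Let $\AAA_{y,j}$ be the finite family of all sets $N_y(V)$ and $R(V,V')$ with $V,V' \in \bigcup_{i<j}F_{y,i}$.
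For $U \in K_{y,j}$, let $\widehat U=\int V^j_x\,dU(x)$.
Say that $V$ \emph{obstructs} $U$ at $(y,j)$ if $V=V^{j+1}_v$ for some $v<y$ with $r(v)>j$, and
\begin{align*}
 V \cap \AAA_{y,j}=\widehat U \cap \AAA_{y,j} \quad \text{and} \quad N_y(V) \in \widehat U.
\end{align*}
If some member of $K_{y,j}$ is not obstructed, let $U_{y,j}$ be such a member and let $F_{y,j}=\emptyset$.
Otherwise let $U_{y,j} \in K_{y,j}$ be arbitrary, and let $F_{y,j}$ be a finite set such that every member of $K_{y,j}$ is obstructed by a member of $F_{y,j}$.
Such a set exists by compactness, because the ultrafilters obstructed by a given $V$ form a clopen subset of $K_{y,j}$.
In this case $F_{y,j} \neq \emptyset$.
This completes the construction.

The proof of the next lemma ends with Todorcevic's pressing down argument for trees~\cite{To81}.
\begin{Lemma} \label{lem:rank}
 There is $t \in T$ with $r(t)=\omega$.
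\end{Lemma}
\begin{proof}
 Suppose not.
 For each $y$ choose finitely many $r(y)$-tests $\varphi$ at $y$ whose sets $X_\varphi$ have empty intersection.
 Let $\tau(y)$ record $r(y)$, these tests with their parameters, and their truth values at $y$.
 If $x<y$ and $\tau(x)=\tau(y)$, then $x$ belongs to that empty intersection.
 So $\tau$ is 1--1 on chains.

 For each non-minimal $y$ choose $f(y)<y$ so that all parameters in $\tau(y)$ are at most $f(y)$.
 Then $\tau$ takes only countably many values on each set $f^{-1}(s)$.
 Hence there is a function $g$ from the non-minimal nodes into $\omega$ that is 1--1 on every chain contained in some $f^{-1}(s)$.
 Assign to $y$ the finite sequence $\langle g(y),g(f(y)),\dotsc,g(f^{m-1}(y)) \rangle$, where $f^m(y)$ is minimal in $T$.
 Suppose that $x \leq y$ receive the same sequence.
 For each $i \leq m$, the nodes $f^i(x)$ and $f^i(y)$ are comparable.
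 They are equal for $i=m$, and by downward induction they are equal for all $i$.
 So $x=y$, and $T$ is special, a contradiction.
\end{proof}
Fix such a node $t$ from now on.
We refer to the two parts of the following lemma as \emph{reflection} and \emph{composition}.
\begin{Lemma} \label{lem:rules}
 Let $q<p<\omega$ and $p \leq r(y)$.
 \begin{enumerate}
  \item
  $U^{p,q}_y \in K_{y,q}$.
  In particular, $(U^{p,q}_y\,x)\,\varphi(x)$ is equivalent to $\varphi(y)$ for every $q$-test $\varphi$ at $y$, and $\{x:s<x<y \text{ and } r(x) \geq q\} \in U^{p,q}_y$ for every $s<y$.
  \item
  $U^{p,o}_y=\int U^{q,o}_x\,dU^{p,q}_y(x)$ for every $o \leq q$.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 Both parts are proved by induction on $p-q$, and both hold by definition when $p=q+1$.
 The inductive step for (2) is the associativity of ultrafilter sums.
 For (1), let $p>q+1$ and let $\varphi$ be a $q$-test at $y$.
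 Then $\varphi$ is also a $(p-1)$-test, and so is the formula $s<x$ for each parameter $s$ of $\varphi$.
 Hence $U_{y,p-1}$-almost every $x$ has rank at least $p-1$, lies above the parameters of $\varphi$, and satisfies $\varphi(x) \leftrightarrow \varphi(y)$.
 For such $x$, the induction hypothesis shows that $U^{p-1,q}_x$ contains the set $X_\varphi$ defined at $(y,q)$.
 Therefore $U^{p,q}_y$ contains it as well.
\end{proof}
We will use the hypothesis on $\chi$ in the following form.
\begin{itemize}
 \item[$(\dagger)$]
 There is no string $\mathsf{Q}$ of ultrafilter quantifiers, binding $x_1,\dotsc,x_n$ and possibly other variables, such that $\mathsf{Q}\,H(x_i,x_m,x_l)$ holds for all $1 \leq i<m<l \leq n$.
\end{itemize}
Indeed, such a string could be applied to the conjunction of these statements, and it would produce an $n$-element chain homogeneous in color $1$.
\begin{Lemma} \label{lem:few}
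 There are fewer than $n$ values of $j$ with $F_{t,j} \neq \emptyset$.
\end{Lemma}
\begin{proof}
 Suppose that $j_1<\dotsb<j_n$ are such values.
 Fix $p>j_n$ and let $W=V^p_t$.
 For each $m$, Lemma \ref{lem:rules} shows that $U=U^{p,j_m}_t$ belongs to $K_{t,j_m}$ and that $\widehat U=W$.
 So there is $V_m \in F_{t,j_m}$ such that
 \begin{align*}
  V_m \cap \AAA_{t,j_m}=W \cap \AAA_{t,j_m} \quad \text{and} \quad N_t(V_m) \in W.
 \end{align*}
 Let $i<m<l$.
 The set $N_t(V_i)$ belongs to both $W$ and $\AAA_{t,j_m}$, so it belongs to $V_m$.
 In other words, $(V_m\,b)(V_i\,a)\,H(a,b,t)$.
 The ultrafilters $V_i$ and $V_m$ are based at predecessors of $t$, so $(V_m\,b)(V_i\,a)\,H(a,b,x)$ is a $0$-test at $t$.
 By reflection, $R(V_i,V_m) \in W$.
 This set is in $\AAA_{t,j_l}$, so it belongs to $V_l$.
 We have shown that
 \begin{align*}
  (V_l\,x_l)(V_m\,x_m)(V_i\,x_i)\,H(x_i,x_m,x_l).
 \end{align*}
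 Thus the string $(V_n\,x_n)\dotsm(V_1\,x_1)$ contradicts $(\dagger)$.
\end{proof}
The colors of the triples in our chain of type $\omega^2+1$ will be governed by five kinds of statement.
For positive integers $p$, $p'$ and $q<p$, these are
\begin{align*}
 \Phi_1(p,p') &: \ (V^p_t\,a)(V^{p'}_t\,b)\,H(a,b,t),\\
 \Phi_2(q,p) &: \ (U^{p,q}_t\,u)(V^q_u\,a)(V^q_u\,b)\,H(a,b,t),\\
 \Phi_3(q,p) &: \ (U^{p,q}_t\,u)(U^{p,q}_t\,v)(V^q_u\,a)(V^q_v\,b)\,H(a,b,t),\\
 \Phi_4(q,p) &: \ (U^{p,q}_t\,u)(U^{p,q}_t\,v)(V^q_v\,b)(V^q_u\,a)\,H(a,b,t),\\
 \Phi_5(q,p) &: \ (U^{p,q}_t\,u)(V^q_t\,b)(V^q_u\,a)\,H(a,b,t).
\end{align*}
\begin{Lemma} \label{lem:five}
 There are $0<q<p$ such that $\Phi_1(q,q)$, $\Phi_1(p,q)$, $\Phi_1(p,p)$ and $\Phi_2(q,p),\dotsc,\Phi_5(q,p)$ are all false.
\end{Lemma}
\begin{proof}
 By Lemma \ref{lem:few}, fix $j^*$ such that $F_{t,j}=\emptyset$ for all $j \geq j^*$.
 For these $j$, the ultrafilter $U_{t,j}$ is not obstructed at $(t,j)$, and $\AAA_{t,j}$ is a fixed finite family $\AAA$.
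 By Ramsey's theorem there is an infinite set $L$ of integers greater than $j^*$ with two properties.
 The family $V^p_t \cap \AAA$ is the same for all $p \in L$, and the truth values of $\Phi_1(p,q)$ and $\Phi_2(q,p)$ do not depend on the choice of $q<p$ in $L$.
 We show that any $q<p$ in $L$ will do.
 Throughout, $i<m<l$ range over $\{1,\dotsc,n\}$.

 Suppose that one of the three instances of $\Phi_1$ is true.
 Then there is a sequence $p_1,\dotsc,p_n$ in $L$, either constant or strictly decreasing, such that $\Phi_1(p_i,p_m)$ holds whenever $i<m$.
 Consider the string $(V^{p_1}_t\,x_1)\dotsm(V^{p_n}_t\,x_n)$ applied to $H(x_i,x_m,x_l)$.
 After unused quantifiers are deleted, reflection replaces $x_l$ by $t$ and leaves $\Phi_1(p_i,p_m)$.
 This contradicts $(\dagger)$.

 Suppose that $\Phi_2(q,p)$ is true.
 Take $p_1<\dotsb<p_{n+1}$ in $L$, and consider the string
 \begin{align*}
  (U^{p_{n+1},p_n}_t\,v_n)(U^{p_n,p_{n-1}}_{v_n}\,v_{n-1})\dotsm(U^{p_2,p_1}_{v_2}\,v_1)\,(V^{p_1}_{v_1}\,x_1)\dotsm(V^{p_n}_{v_n}\,x_n).
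 \end{align*}
 Apply it to $H(x_i,x_m,x_l)$.
 Deleting unused quantifiers and using composition, we obtain
 \begin{align*}
  (U^{p_{n+1},p_l}_t\,v_l)(U^{p_l,p_m}_{v_l}\,v_m)(V^{p_m}_{v_m}\,x_i)(V^{p_m}_{v_m}\,x_m)(V^{p_l}_{v_l}\,x_l)\,H(x_i,x_m,x_l).
 \end{align*}
 Since $x_i$ and $x_m$ range over predecessors of $v_l$, reflection replaces $x_l$ by $v_l$.
 What then follows the first quantifier is a $p_l$-test at $t$ in the variable $v_l$, with no parameters.
 So reflection replaces $v_l$ by $t$, and leaves the true statement $\Phi_2(p_m,p_l)$.
 This contradicts $(\dagger)$.

 Suppose that $\Phi_3(q,p)$ is true, and consider the string
 \begin{align*}
  (U^{p,q}_t\,u_1)\dotsm(U^{p,q}_t\,u_n)\,(V^q_{u_1}\,x_1)\dotsm(V^q_{u_n}\,x_n).
 \end{align*}
 Apply it to $H(x_i,x_m,x_l)$ and delete unused quantifiers.
 For almost all values of the variables, $u_i$, $u_m$, $x_i$ and $x_m$ lie below $u_l$.
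 So reflection replaces $x_l$ by $u_l$, and then $u_l$ by $t$.
 What remains is $\Phi_3(q,p)$, contradicting $(\dagger)$.
 If $\Phi_4(q,p)$ is true, the same argument applies after the order of the last $n$ quantifiers is reversed.

 Finally, consider $\Phi_5(q,p)$.
 By composition, $V^p_t=\int V^q_u\,dU^{p,q}_t(u)$.
 As $\AAA$ is finite, $U^{p,q}_t$-almost every $u$ satisfies
 \begin{align*}
  V^q_u \cap \AAA=V^p_t \cap \AAA=V^q_t \cap \AAA.
 \end{align*}
 Now $V^q_t=\widehat U$ for $U=U_{t,q-1}$, and $V^q_u$ does not obstruct $U$ at $(t,q-1)$.
 Therefore $N_t(V^q_u) \notin V^q_t$ for almost every $u$.
 This is the negation of $\Phi_5(q,p)$.
\end{proof}
\begin{Theorem} \label{thm:positive}
 If $P$ is a non-special partial order, then $P \rightarrow (\omega^2+1,n)^3$ for every $n<\omega$.
\end{Theorem}
\begin{proof}
 We may assume that $n \geq 3$.
 By Lemma \ref{lem:tree}, it suffices to find a chain of type $\omega^2+1$ homogeneous in color $0$ for the coloring $\chi$ fixed above.
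 Let $q<p$ be as in Lemma \ref{lem:five}, and write $U$ for $U^{p,q}_t$.

 We will choose nodes $w_i$ and $x_{i,k}$, for $i,k<\omega$, one at a time in $\omega$ steps.
 Fix a schedule in which $w_i$ comes before $w_{i+1}$ and before $x_{i,0}$, and $x_{i,k}$ comes before $x_{i,k+1}$.
 The node $w_i$ will be picked from a set in $U$, and $x_{i,k}$ from a set in $V^q_{w_i}$.
 By Lemma \ref{lem:rules}(1), we can arrange that $r(w_i) \geq q$ and
 \begin{align*}
  x_{i,0}<x_{i,1}<\dotsb<w_i<x_{i+1,0}<t.
 \end{align*}
 Then $Y=\{x_{i,k}:i,k<\omega\} \cup \{t\}$ will be a chain of type $\omega^2+1$.
 We call $\{x_{i,k}:k<\omega\}$ a \emph{block} and $w_i$ its \emph{head}.

 Consider a triple $a<b<c$ in $Y$.
 List its members other than $t$, together with the heads of their blocks, in the order given by the schedule.
 Turn each entry into a variable, quantified by the ultrafilter from which that entry is picked, and follow this string by $H(a,b,c)$.
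 We call the resulting statement the \emph{history} of the triple.
 For example, if $a$ is in a block with head $u$, and $b$ and $c$ are in a later block with head $w$, then one possible history is
 \begin{align*}
  (U\,u)(U\,w)(V^q_w\,b)(V^q_u\,a)(V^q_w\,c)\,H(a,b,c).
 \end{align*}
 Up to the names of the variables there are finitely many histories, and they depend only on the schedule.

 We claim that every history is false.
 Suppose first that $c=t$.
 If $a$ and $b$ are in the same block, the history is $\Phi_2(q,p)$.
 Otherwise let $u$ and $v$ be the heads of their blocks.
 The possible orders are $(u,a,v,b)$, $(u,v,a,b)$ and $(u,v,b,a)$.
 By composition the first gives $\Phi_1(p,p)$, while the others give $\Phi_3(q,p)$ and $\Phi_4(q,p)$.

 Suppose next that $c \neq t$, and let $w$ be the head of the block of $c$.
 Then $w$ is the last head in the list, and $c$ is the last member of its block in the list.
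 So, for almost all values of the preceding variables, the formula after $(V^q_w\,c)$ is a $0$-test at $w$ in the variable $c$.
 By reflection we may delete this quantifier and replace $c$ by $w$.
 The formula after $(U\,w)$ is then a $q$-test at $t$ in the variable $w$, so we may delete this quantifier too and replace $w$ by $t$.
 There are now three cases.
 \begin{itemize}
  \item
  If neither $a$ nor $b$ is in the block of $c$, we obtain one of the statements in the previous paragraph.
  \item
  If both are in the block of $c$, we obtain $\Phi_1(q,q)$.
  \item
  If only $b$ is in the block of $c$, we obtain $\Phi_1(p,q)$ when $a$ is scheduled before $b$, and $\Phi_5(q,p)$ when $b$ is scheduled before $a$.
 \end{itemize}
 All of these statements are false, which proves the claim.

 We now choose the nodes, maintaining the following condition.
 Whenever the first few quantifiers of a history are instantiated by nodes already chosen, taken in the order of the schedule and each picked from the ultrafilter named in its quantifier, the rest of the history is false.
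 By the claim, the condition holds at the start.
 At any step, only finitely many partially instantiated histories have as their next quantifier the ultrafilter from which we are about to pick.
 Each of them is false, so it remains false for almost all values of its next variable.
 We pick the new node in the intersection of these finitely many sets, subject to the requirements on order and rank stated above.

 At the end, the history of each triple $a<b<c$ in $Y$ is fully instantiated by the triple and the heads of its blocks.
 So $H(a,b,c)$ fails, and $Y$ is homogeneous in color $0$.
\end{proof}
Since $\omega_1$ and all uncountable sets of reals are non-special, we obtain the following for the two classical cases of the problem.
\begin{Cor} \label{cor:classical}
 For every $n<\omega$, we have $\omega_1 \rightarrow (\omega^2+1,n)^3$, and $X \rightarrow (\omega^2+1,n)^3$ for every uncountable $X \subseteq \RR$.
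\end{Cor}
Theorems \ref{thm:main} and \ref{thm:positive} together bound the ordinal in Question \ref{Q:threshold} from both sides.
\begin{Cor} \label{cor:threshold}
 For each finite $n \geq 4$, the least ordinal $\alpha$ such that $P \nrightarrow (\alpha,n)^3$ for some non-special partial order $P$ satisfies $\omega^2+2 \leq \alpha \leq \omega^\omega+2$.
\end{Cor}

\begin{thebibliography}{99}
\bibitem{Ba}
J.~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 178--195.
\bibitem{BH}
J.~E. Baumgartner and A.~Hajnal, \emph{A proof (involving Martin's axiom) of a partition relation}, Fund. Math. \textbf{78} (1973), 193--203.
\bibitem{CG}
F.~Chung and R.~Graham, \emph{Erd\H{o}s on graphs: his legacy of unsolved problems}, A K Peters, 1998.
\bibitem{EM}
P.~Erd\H{o}s and E.~C. Milner, \emph{A theorem in the partition calculus}, Canad. Math. Bull. \textbf{15} (1972), 501--505.
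\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.
\bibitem{Ga}
F.~Galvin, \emph{On a partition theorem of Baumgartner and Hajnal}, Infinite and finite sets (Keszthely, 1973), North-Holland, 1975, 711--729.
\bibitem{Jo00}
A.~L. Jones, \emph{A short proof of a partition relation for triples}, Electron. J. Combin. \textbf{7} (2000), R24.
\bibitem{Jo07}
A.~L. Jones, \emph{More on partitioning triples of countable ordinals}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1197--1204.
\bibitem{Jo08}
A.~L. Jones, \emph{Partitioning triples and partially ordered sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1823--1830.
\bibitem{Jo18}
A.~L. Jones, \emph{Even more on partitioning triples of countable ordinals}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3529--3539.
\bibitem{Ku}
G.~Kurepa, \emph{Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es}, C. R. Acad. Sci. Paris \textbf{242} (1956), 2202--2203.
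\bibitem{MP86}
E.~C. Milner and K.~Prikry, \emph{A partition theorem for triples}, Proc. Amer. Math. Soc. \textbf{97} (1986), 488--494.
\bibitem{MP91}
E.~C. Milner and K.~Prikry, \emph{A partition relation for triples using a model of Todor\v{c}evi\'c}, Discrete Math. \textbf{95} (1991), 183--191.
\bibitem{RT}
D.~Raghavan and S.~Todorcevic, \emph{Galvin's problem in higher dimensions}, Proc. Amer. Math. Soc. \textbf{151} (2023), 3103--3110.
\bibitem{Sc}
R.~Schipperus, \emph{The topological Baumgartner--Hajnal theorem}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3903--3914.
\bibitem{Sp}
E.~Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. \textbf{31} (1957), 302--314.
\bibitem{To81}
S.~Todorcevic, \emph{Stationary sets, trees and continuums}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{29} (1981), 249--262.
\bibitem{To85}
S.~Todorcevic, \emph{Partition relations for partially ordered sets}, Acta Math. \textbf{155} (1985), 1--25.
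\end{thebibliography}
\end{document}
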